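\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Srel}{S_{\mathrm{rel}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pair}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A two-disc proof of quasi-rigidity]{A Two-Disc Proof of Scattering
Quasi-rigidity for Hyperbolic $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an equivariant diffeomorphism between the regular sets of two
convex co-compact Kleinian groups, and let
$\Srel(s)=S_1(s)-\psi^*S_2(s)$ be the difference of their scattering
operators. Borthwick, McRae and Taylor proved that if $\norm{\Srel(s)}$ is
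small, then the groups are conjugate by a quasi-conformal map with
dilatation near $1$. We give an elementary proof, with an explicit linear
bound, by pairing $\Srel(s)$ with the indicator functions of two disjoint
discs. It needs neither symbol calculus nor the Fourier transform.
\end{abstract}

\maketitle

\section{Statement of Results}

A convex co-compact hyperbolic $3$-manifold of infinite volume can be
deformed by changing the conformal structure at infinity. Its scattering
operator also lives at infinity, and one can ask how well this operator
measures a deformation. This note gives a short proof of the answer found
by Borthwick, McRae and Taylor \cite{BMT}.

Let $\Gamma_1,\Gamma_2$ be convex co-compact, torsion-free Kleinian groups
with non-empty regular sets, and let
$\psi:\Omega(\Gamma_1)\to\Omega(\Gamma_2)$ be an orientation-preserving
diffeomorphism inducing an isomorphism of the groups. For $\Re s=1$,
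$s\ne1$, the scattering operator $S_j(s)$ of $\Gamma_j$ is bounded between
$L^2$ spaces of automorphic forms, and so is
\[
\Srel(s)=S_1(s)-\psi^*S_2(s).
\]
(Definitions are in Sections 2 and 3.) Perry \cite{Per95} proved that the
groups are M\"obius conjugate if $\Srel(s)$ is of trace class. The theorem
of \cite{BMT} concerns the operator norm instead. The formula at the end of
the following statement is an addition to it.

\begin{main}
Let $\Gamma_1,\Gamma_2$ be convex co-compact, torsion-free Kleinian groups
of infinite co-volume, conjugated by an orientation-preserving $C^\infty$
diffeomorphism $\psi:\Omega(\Gamma_1)\to\Omega(\Gamma_2)$. Let $\Re s=1$,
$s\ne1$. For every $\epsilon>0$ there is $K(\epsilon)>1$, tending to $1$ as
$\epsilon\to0$, such that $\Gamma_2$ is a $K(\epsilon)$-quasi-conformal
deformation of $\Gamma_1$ whenever $\norm{\Srel(s)}<\epsilon$.

With $C_s=512|s|^4/\pi$ and $\epsilon<1/C_s$, one can take
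\[
K(\epsilon)=(1-C_s\epsilon)^{-2},
\]
independently of the groups and of $\psi$.
\end{main}

For large $\epsilon$ no choice of $K(\epsilon)$ can serve for all groups.
The remarks at the end locate the exact threshold.

The proof in \cite{BMT} computes the principal symbol of
$\Srel(s)^*\Srel(s)$, tests that operator on a step function and a
truncated Gaussian, bounds the lower order terms, and extracts the
dilatation from an oscillatory angular integral. One can shorten it by
quoting Gohberg's lemma \cite{Goh}, that the norm of an operator of order
zero dominates its principal symbol. Besides that lemma, this route still
needs the Fourier transform of the distribution $|x|^{-2s}$ and the
transformation law for symbols.

The dilatation affects only the \emph{phase} of the symbol of
$\psi^*S_2(s)$. The point of this note is that it affects the \emph{size}
of the kernel. Near the diagonal a scattering kernel has modulus about
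$|x-y|^{-2}$, and an area-preserving linear map of dilatation $\lambda$
divides this by $\lambda$ when $x-y$ points in the direction of greatest
stretch. Two small disjoint discs lined up in that direction detect the
loss. All integrands that occur are bounded, and the only operator estimate
is the Cauchy--Schwarz inequality.

Localizing at a point, and the final passage from the regular set to the
sphere, are taken from \cite{BMT}. Testing a singular kernel on two
separated balls is a familiar device in harmonic analysis; see
\cite[Chapter V]{Ste} and, for lower bounds on commutators,
\cite{LOR,Hyt}.

Sections 2 and 3 recall the background on Kleinian groups and on
scattering, all of which is also assumed in \cite{BMT}. Section 4 gives the
proof, followed by a corollary and two remarks.

\section{Kleinian Group Basics}

A \emph{Kleinian group} is a discrete subgroup $\Gamma$ of $PSL(2,\C)$. Its
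\emph{regular set} $\Omega(\Gamma)$ is the largest open subset of
$\hat\C$ on which it acts properly discontinuously, and the complement is
the \emph{limit set} $L_\Gamma$. All our groups are torsion-free, have
$\Omega(\Gamma)\ne\emptyset$, and are \emph{convex co-compact}, meaning
that $(\mathbf H^3\cup\Omega(\Gamma))/\Gamma$ is compact.

The \emph{dilatation} of an orientation-preserving map at a point is the
ratio of the larger to the smaller singular value of its derivative. A
quasi-conformal homeomorphism $h$ of $\hat\C$ is
\emph{$K$-quasi-conformal} if its dilatation is at most $K$ almost
everywhere. If in addition $h\Gamma_1h^{-1}=\Gamma_2$, then $\Gamma_2$ is a
\emph{$K$-quasi-conformal deformation} of $\Gamma_1$. We use two classical
qualitative facts.

\begin{theorem}\label{ext}
Let $\Gamma_1,\Gamma_2,\psi$ be as in the Main Theorem.
\begin{enumerate}
\item \textup{(Marden \cite{Mar}; see also Tukia \cite{Tuk})} The map
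$\psi$ extends to a quasi-conformal homeomorphism of $\hat\C$ conjugating
$\Gamma_1$ to $\Gamma_2$.
\item \textup{(Ahlfors \cite{Ahl})} The set $L_{\Gamma_1}$ has area zero.
\end{enumerate}
\end{theorem}

\section{Scattering Theory}

A function $f$ on $\Omega(\Gamma)$ is an \emph{automorphic form of weight}
$\alpha\in\C$ if $|\gamma'|^\alpha\,f\circ\gamma=f$ for all
$\gamma\in\Gamma$. For real $\sigma$, let $\HH_\sigma(\Gamma)$ be the
Hilbert space of square-integrable forms of weight $1+i\sigma$, with
$\pair{g,f}=\int\bar gf\,dx$ taken over a fundamental domain. Here $dx$ is
Euclidean area. If a disc $D\subset\Omega(\Gamma)\cap\C$ is disjoint from
its other $\Gamma$-translates, each $f\in L^2(D)$ extends uniquely to a
form of weight $1+i\sigma$ vanishing off $\Gamma D$. We thus regard
$L^2(D)$ as a subspace of every $\HH_\sigma(\Gamma)$, with the same norm.

The \emph{scattering operator} $S(s)$ takes smooth forms of weight $2-s$ to
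forms of weight $s$. It is defined by continuation in $s$ of the kernel
\begin{equation}\label{series}
S(s;x,y)=\sum_{\gamma\in\Gamma}
\frac{|\gamma'(x)|^s}{|\gamma(x)-y|^{2s}},\qquad \Re s>2.
\end{equation}

\begin{theorem}[Mazzeo--Melrose \cite{MM}, Mandouvalos \cite{Man},
Perry \cite{Per89}]\label{scat}
The family $S(s)$ continues meromorphically to $\C$. At $s=1+i\sigma$,
$\sigma\in\R\setminus\{0\}$, it is regular and gives a bounded operator
$\HH_{-\sigma}(\Gamma)\to\HH_\sigma(\Gamma)$. For $x,y$ in a small disc
about any point of $\Omega(\Gamma)\cap\C$, its Schwartz kernel is
$|x-y|^{-2s}$ plus a smooth function.
\end{theorem}

The distribution $|x-y|^{-2s}$ is itself defined by continuation in $s$.
In proving the Main Theorem we only pair it with $L^2$ functions having
disjoint compact supports, and then the pairing is an ordinary integral.

Write $J=\det D\psi$. A form of weight $\alpha$ pulls back by
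$\psi^*f=J^{\alpha/2}\,f\circ\psi$, and this is unitary when
$\Re\alpha=1$. The operator $\psi^*S_2(s)$ is
$\psi^*\circ S_2(s)\circ(\psi^*)^{-1}$. By a change of variables its kernel
is $(J(x)J(y))^{s/2}S_2(s;\psi(x),\psi(y))$. So near any point $p$ with
$p,\psi(p)\ne\infty$, the kernel of $\Srel(s)$ for $x\ne y$ is
\begin{equation}\label{kernel}
k(x,y)=\frac1{|x-y|^{2s}}
-\frac{(J(x)J(y))^{s/2}}{|\psi(x)-\psi(y)|^{2s}}+O(1).
\end{equation}

Finally, \eqref{series} shows that a similarity $h(z)=az+b$ pulls the
scattering operator of $\Gamma$ back to that of $h^{-1}\Gamma h$. Such
changes of coordinate in the source and target of $\psi$ therefore preserve
$\norm{\Srel(s)}$.

\section{Proof of the Main Theorem}

Fix $s=1+i\sigma$ with $\sigma\ne0$. Put $r=1/(16|s|^2)$, so that
$C_s=2/(\pi r^2)$.

\begin{theorem}\label{local}
The dilatation $\lambda$ of $\psi$ at any $p\in\Omega(\Gamma_1)$ satisfies
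\[
1-\lambda^{-1/2}\le C_s\norm{\Srel(s)}.
\]
\end{theorem}

\begin{proof}
By continuity we may assume $p,\psi(p)\ne\infty$. After similarities in the
source and target, the singular value decomposition lets us assume
\[
p=\psi(p)=0,\qquad
D\psi(0)=A=\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2}).
\]

Let $U$ and $V$ be the closed discs of radius $r$ centered at $1$ and $0$.
For small $t>0$ the indicator functions $\chi_{tU}$ and $\chi_{tV}$ have
disjoint supports and norm $tr\sqrt\pi$. Since $|t^{2s}|=t^2$,
\[
\Bigl|\int_U\!\int_V t^{2s}k(tx,ty)\,dy\,dx\Bigr|
=t^{-2}\bigl|\pair{\chi_{tU},\Srel(s)\chi_{tV}}\bigr|
\le\pi r^2\norm{\Srel(s)}.
\]
As $t\to0$ we have $\psi(tx)/t\to Ax$ and $J(tx)\to1$ uniformly on
$U\cup V$. Hence \eqref{kernel} gives
\begin{equation}\label{test}
\Bigl|\int_U\!\int_V\bigl(|x-y|^{-2s}-|A(x-y)|^{-2s}\bigr)\,dy\,dx\Bigr|
\le\pi r^2\norm{\Srel(s)}.
\end{equation}

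It remains to bound the real part of the integrand from below. Put
$z=x-y$, so that $|z-1|\le2r\le1/8$. The integrand is $w(1-q^{-s})$, where
$w=|z|^{-2s}$ and $q=|Az|^2/|z|^2$. The derivative of $\rho^{-2s}$ has
modulus at most $4|s|$ for $\rho\ge7/8$, so
\[
|w-1|\le 8|s|r=\frac1{2|s|}.
\]
The argument $\theta$ of $z$ satisfies $|\theta|\le\pi/6$, so by the
weighted arithmetic-geometric mean inequality
\[
q=\lambda\cos^2\theta+\lambda^{-1}\sin^2\theta
\ge\lambda^{\cos2\theta}\ge\lambda^{1/2}\ge1.
\]
Now $\Re(1-q^{-s})\ge1-q^{-1}$, while
$|1-q^{-s}|=\bigl|s\int_1^q u^{-s-1}du\bigr|\le|s|(1-q^{-1})$. Therefore
\begin{align*}
\Re\bigl[w(1-q^{-s})\bigr]
&\ge\Re(1-q^{-s})-|w-1|\,|1-q^{-s}|\\
&\ge\tfrac12(1-q^{-1})\ge\tfrac12(1-\lambda^{-1/2}).
\end{align*}
So the left side of \eqref{test} is at least
$\frac12(\pi r^2)^2(1-\lambda^{-1/2})$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
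By Theorem \ref{ext}(1), $\psi$ extends to a conjugacy $h$ of $\hat\C$ that
is $K_0$-quasi-conformal for some $K_0>1$. For $\epsilon\ge1/C_s$ take
$K(\epsilon)=K_0$. For $\epsilon<1/C_s$ take
$K(\epsilon)=(1-C_s\epsilon)^{-2}$, which tends to $1$ as $\epsilon\to0$.
In this second case, if $\norm{\Srel(s)}<\epsilon$, then Theorem
\ref{local} bounds the dilatation of $h$ by $K(\epsilon)$ on
$\Omega(\Gamma_1)$. That set has full measure by Theorem \ref{ext}(2), so
$h$ is $K(\epsilon)$-quasi-conformal.
\end{proof}

The consequence for Hausdorff dimension drawn in \cite{BMT} now takes an
explicit form.

\begin{corollary}
If $\norm{\Srel(s)}<\epsilon<1/C_s$, then
\[
|\dim L_{\Gamma_1}-\dim L_{\Gamma_2}|\le2\bigl((1-C_s\epsilon)^{-2}-1\bigr).
\]
\end{corollary}

\begin{proof}
A $K$-quasi-conformal map and its inverse are locally H\"older with
exponent $1/K$ \cite{LV}. Since $h(L_{\Gamma_1})=L_{\Gamma_2}$, each
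dimension is at most $K(\epsilon)$ times the other, and both are at most
$2$.
\end{proof}

\medskip
\noindent\textbf{Remarks.} Neither remark is used above. Together they
show that $K(\epsilon)$ can be chosen to depend only on $s$ and $\epsilon$
exactly when $\epsilon\le2\pi/|\sigma|$.

\smallskip
(1) At the price of the Fourier transform, the same rescaling improves the
constant. This is the standard argument for Gohberg's lemma, adapted to our
setting. Convolution with $|x|^{-2s}$ on $\R^2$ is the Fourier multiplier
$T$ with symbol $c|\xi|^{2i\sigma}$, where
$c=\pi2^{2-2s}\Gamma(1-s)/\Gamma(s)$ has modulus $\pi/|\sigma|$ \cite{GS}.
Normalize $\psi$ as in Theorem \ref{local}, take
$f,g\in C_c^\infty(\R^2)$, and write $f_t(x)=t^{-1}f(x/t)$. Then
$(\psi^*)^{-1}f_t=(F^t)_t$, where the functions $F^t$ are supported in a
fixed disc and tend uniformly to $f\circ A^{-1}$ as $t\to0$. The same holds
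for $g$. The smooth parts of the kernels contribute $O(t^2)$ to the pairing
below, $\psi^*$ is unitary, and $T$ is bounded on $L^2$. Hence
\[
t^{2i\sigma}\pair{g_t,\Srel(s)f_t}\longrightarrow
\pair{g,Tf}-\pair{g\circ A^{-1},T(f\circ A^{-1})}.
\]
By Plancherel's theorem the multiplier
$c(|\xi|^{2i\sigma}-|A^{-1}\xi|^{2i\sigma})$ is thus bounded by
$\norm{\Srel(s)}$. As $|A^{-1}\xi|^2/|\xi|^2$ takes every value
$q\in[1,\lambda]$, we get
\[
\frac{2\pi}{|\sigma|}\Bigl|\sin\frac{\sigma\log q}2\Bigr|
\le\norm{\Srel(s)}\qquad(1\le q\le\lambda).
\]
For $\epsilon\le2\pi/|\sigma|$ one may therefore take
\[
K(\epsilon)=\exp\Bigl(\frac2{|\sigma|}\arcsin\frac{|\sigma|\epsilon}{2\pi}\Bigr)
=1+\frac\epsilon\pi+O(\epsilon^2).
\]
The linear coefficient does not depend on $s$, in agreement with
\cite[Theorem 4.1]{BMT}.

\smallskip
(2) The operator $\pi^{-1}(s-1)S(s)$ is the scattering matrix in its usual
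normalization, which is unitary \cite[Section 3]{GZ}. So for
$\epsilon>2\pi/|\sigma|$ the hypothesis $\norm{\Srel(s)}<\epsilon$ always
holds. Let $\Gamma_1$ and $\Gamma_2$ be generated by $z\mapsto2z$ and
$z\mapsto2^nz$, and let $\psi(z)=z|z|^{n-1}$. Any $K$-quasi-conformal
conjugacy $h$, composed with $1/z$ if necessary, satisfies
$h(2z)=2^nh(z)$ and $h(0)=0$. The H\"older bound for $h^{-1}$ at $0$ then
forces $K\ge n$. Thus for these $\epsilon$ the constant must depend on the
groups.

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Fundamental polyhedrons and limit point
sets of Kleinian groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{55} (1966),
251--254.

\bibitem{BMT} D. Borthwick, A. McRae and E. C. Taylor,
\emph{Quasi-rigidity of hyperbolic $3$-manifolds and scattering theory},
arXiv:dg-ga/9603010 (1996).

\bibitem{GS} I. M. Gel'fand and G. E. Shilov, \emph{Generalized Functions},
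Vol.~1, Academic Press, 1964.

\bibitem{Goh} I. C. Gohberg, \emph{On the theory of multidimensional
singular integral equations}, Soviet Math. Dokl. \textbf{1} (1960),
960--963.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in
conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{Hyt} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of
commutators with applications to the Jacobian operator}, J. Math. Pures
Appl. \textbf{156} (2021), 351--391.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in
the Plane}, 2nd ed., Springer, 1973.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'{\i}os,
\emph{Commutators of singular integrals revisited}, Bull. London Math. Soc.
\textbf{51} (2019), 107--119.

\bibitem{Man} N. Mandouvalos, \emph{Scattering operator, Eisenstein series,
inner product formula and ``Maass--Selberg'' relations for Kleinian
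groups}, Mem. Amer. Math. Soc. \textbf{78} (1989), no.~400.

\bibitem{Mar} A. Marden, \emph{The geometry of finitely generated Kleinian
groups}, Ann. of Math. \textbf{99} (1974), 383--462.

\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of
the resolvent on complete spaces with asymptotically constant negative
curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{Per89} P. A. Perry, \emph{The Laplace operator on a hyperbolic
manifold II. Eisenstein series and the scattering matrix}, J. Reine Angew.
Math. \textbf{398} (1989), 67--91.

\bibitem{Per95} P. A. Perry, \emph{A trace-class rigidity theorem for
Kleinian groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{20} (1995),
251--257.

\bibitem{Ste} E. M. Stein, \emph{Harmonic Analysis}, Princeton University
Press, 1993.

\bibitem{Tuk} P. Tukia, \emph{On isomorphisms of geometrically finite
M\"obius groups}, Publ. Math. IH\'ES \textbf{61} (1985), 171--214.

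\end{thebibliography}

\end{document}
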